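\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\kg}{\hat{\kappa}_g}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The Gauss-Bonnet theorem via polar decomposition]{The Gauss-Bonnet theorem for coherent tangent bundles over surfaces with boundary via polar decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Domitrz and Zwierzy\'nski extended the two Gauss-Bonnet formulas for coherent tangent bundles with peaks to compact oriented surfaces with boundary. We give a short self-contained proof of their theorem. The rotation factor in the polar decomposition of the structure map $TM\to\E$ extends smoothly across the singular set. This reduces both formulas to Stokes' theorem and the classical Gauss-Bonnet theorem for a smooth Riemannian metric. No triangulation and no local Gauss-Bonnet theorem at singular points is needed. The proof also covers degenerate boundary peaks whose null direction is tangent to the boundary.
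\end{abstract}

\maketitle

\section{Introduction}

A coherent tangent bundle $\psi:TM\to\E$ is an intrinsic model of a wave front. Let $M$ be a closed oriented surface and let the singular set $\Sigma$ of $\psi$ admit at most peaks. Building on the work of R.~Langevin, G.~Levitt and H.~Rosenberg (\cite{LLR}) and of M.~Kossowski (\cite{Kos}), K.~Saji, M.~Umehara and K.~Yamada (\cite{SUY2, SUY}) showed that
\begin{align}
\label{Closed1} 2\pi\chi(M)&=\int_M K\,dA+2\int_\Sigma\kappa_s\,d\tau,\\
\label{Closed2} \frac{1}{2\pi}\int_M K\,d\hat A&=\chi(M^+)-\chi(M^-)+\#P^+-\#P^-
\end{align}
(the notation is explained in Section \ref{SectionGB}). W.~Domitrz and M.~Zwierzy\'nski extended both formulas to surfaces with boundary (Theorem 2.20 in \cite{DZ}). K.~Hashibori applied their theorem to frontal bundles and to maps between surfaces (\cite{H1, H2}). For closed manifolds and generic singularities, \eqref{Closed2} is also a case of the index formula in \cite{SUY4}.

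It is tempting to apply the classical Gauss-Bonnet theorem to the whole of each region $M^+$ and $M^-$, and the proof of Theorem 2.3 in \cite{SUY} is sketched in this way. The obstacle is that the metric degenerates along the edges of these regions. The complete proof in \cite{SUY2} first establishes a local formula for admissible triangles, which may have singular vertices and edges, and then sums it over an admissible triangulation. The proof in \cite{DZ} quotes that local formula, extends it by a limit argument to a new type of boundary vertex, and carries out the count of simplices with boundary terms.

We remove the obstacle instead. Fix a smooth Riemannian metric on $M$ and write $\psi=RH$ on $M^+$, where $R$ is an isometry and $H$ is symmetric and positive definite. Since $\psi$ has rank at least one everywhere, $R$ extends smoothly to a neighborhood of $M^+\cup\Sigma$, peaks included. Moreover, $H$ turns every vector through an angle $\theta$ with $|\theta|<\frac\pi2$, so $\theta$ is a single-valued function. It follows that the singular and the smooth Gauss-Bonnet integrals differ only by values of $\theta$ at the corners. These values are exactly what converts the ordinary angles into the singular ones. One computation thus treats all peaks and all boundary points.

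The tools are classical. We obtain $R$ from the splitting $az+b\bar z$ of a real linear map, familiar from quasiconformal mappings (\cite{A}), and we compare two connections by transgression, as in \cite{Ch}. The polar decomposition is used near a fold, in a different setting, in \cite{CGW}. We have not found the present reduction in the literature on fronts, and our proof quotes no result from that literature.

Section \ref{SectionGB} contains the definitions and the statement (Theorem \ref{ThmMain}), and Section \ref{SectionProof} contains the proof. Two conventions concerning degenerate peaks on the boundary are implicit in \cite{DZ}. We make them explicit in Remark \ref{RemCompare}, and in Section \ref{SectionMaps} we show that the formulas of \cite{DZ} need both.

\section{The Gauss-Bonnet theorem}\label{SectionGB}

Throughout, $M$ is a compact oriented smooth surface. Its boundary may be empty and carries the induced orientation. The notions in this section, and the three local facts preceding the theorem, come from Section 2 of \cite{SUY2} and Section 2 of \cite{DZ}. We include short proofs of these facts.

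\begin{defn}
A \textit{coherent tangent bundle} over $M$ consists of an oriented vector bundle $\E$ of rank $2$ with a metric $\langle\cdot,\cdot\rangle$, a metric connection $D$, and a bundle homomorphism $\psi:TM\to\E$ satisfying $D_X\psi(Y)-D_Y\psi(X)=\psi([X,Y])$ for all vector fields $X,Y$.
\end{defn}

We denote by $\mu$ the area form of the fibers of $\E$. In any oriented Euclidean plane, multiplication by $i$ means rotation by $\frac\pi2$. In positive coordinates $(u,v)$ put $\psi_u=\psi(\partial_u)$, $\psi_v=\psi(\partial_v)$ and
\[
\lambda=\mu(\psi_u,\psi_v),\qquad d\hat A=\lambda\,du\wedge dv,\qquad dA=|\lambda|\,du\wedge dv.
\]
The sets $M^+$, $M^-$ and the \textit{singular set} $\Sigma$ are given by $\lambda>0$, $\lambda<0$ and $\lambda=0$, respectively.

The \textit{connection form} $\omega$ of a local unit section $e_1$ of $\E$ is defined by $De_1=-\omega\,ie_1$. Replacing $e_1$ by $e^{i\vartheta}e_1$ replaces $\omega$ by $\omega-d\vartheta$, so $d\omega$ is a smooth $2$-form on all of $M$. Off $\Sigma$, the map $\psi$ identifies $D$ with the Levi-Civita connection of $\psi^*\langle\cdot,\cdot\rangle$. Hence $d\omega=K\,d\hat A$, where $K$ is the Gaussian curvature of this metric.

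Let $\gamma$ be a smooth curve with $\psi(\dot\gamma)\neq0$. Write $\psi(\dot\gamma)=|\psi(\dot\gamma)|e^{i\vartheta}e_1$ and $d\tau=|\psi(\dot\gamma)|\,dt$. The \textit{$\E$-geodesic curvature} $\kg$ of $\gamma$ is given by
\begin{equation}\label{EqKg}
\kg\,d\tau=\frac{\mu\big(\psi(\dot\gamma),D_t\psi(\dot\gamma)\big)}{|\psi(\dot\gamma)|^2}\,dt=d\vartheta-\omega .
\end{equation}

\begin{defn}
The \textit{null direction} at $p\in\Sigma$ is $\ker\psi_p$. The point $p$ is \textit{non-degenerate} if $d\lambda_p\ne0$. In that case $\psi_p$ has rank $1$ and $\Sigma$ is a smooth curve near $p$. An \textit{$A_2$-point} is a non-degenerate point whose null direction is transversal to this curve. A singular point $p$ which is not an $A_2$-point is a \textit{peak} if $\psi_p$ has rank $1$ and, near $p$, the set $\Sigma$ consists of $p$ and finitely many (possibly no) $C^1$-regular curves starting at $p$, all of whose other points are $A_2$-points.
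\end{defn}

The function $\lambda$ changes sign across a curve of $A_2$-points. The \textit{singular curvature} $\kappa_s$ of such a curve is its $\E$-geodesic curvature for the orientation that has $M^+$ on the left.

We make two standing assumptions. First, $\Sigma$ \textit{admits at most peaks}: every singular point is an $A_2$-point or a peak. Second, $\Sigma$ is \textit{transversal to} $\partial M$: at each point of $\Sigma\cap\partial M$ at least one singular curve starts, and none of them is tangent to $\partial M$. Let $P$ be the set of peaks in $M\setminus\partial M$. The set $V=P\cup(\Sigma\cap\partial M)$ is closed and discrete, hence finite. We call its points \textit{vertices}.

\begin{lem}\label{LemCoord}
Every vertex $p$ is the origin of positive coordinates $(u,v)$ in which $\psi_v\neq0$ everywhere and $\psi_u=0$ on $\Sigma$.
\end{lem}
\begin{proof}
Take a local section $\xi$ of $\E$ such that $\xi(p)$ spans the image of $\psi_p$. The $1$-form $\langle\psi(\cdot),\xi\rangle$ has no zeros near $p$. Its kernel is a smooth line field, which equals $\ker\psi$ at singular points. Choose coordinates in which $\partial_u$ spans this field (extend the field across $\partial M$ first if $p\in\partial M$).
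\end{proof}

We fix such coordinates at every vertex and write $u+iv=re^{i\phi}$. The \textit{branches} at $p$ are the singular curves starting at $p$ and, if $p\in\partial M$, the two arcs of $\partial M$ starting at $p$. A $C^1$-regular curve starting at $p$ crosses each small circle $r=\eps$ once, at an angle tending to $\frac\pi2$ as $\eps\to0$. So we may parameterize each branch by $t=r$. It is then $C^1$ for $t\ge0$ and smooth for $t>0$. Near $p$, distinct branches meet only at $p$, since $\Sigma\setminus V$ is a smooth curve disjoint from $\partial M$.

The branches cut a small neighborhood of $p$ in $M$ into \textit{singular sectors}
\begin{equation}\label{EqSector}
\phi_0(r)<\phi<\phi_1(r),\qquad 0<r<\eps,
\end{equation}
where $\phi_0,\phi_1$ are continuous up to $r=0$. The number $\phi_1(0)-\phi_0(0)\in[0,2\pi]$ is the \textit{opening} of the sector. At an isolated peak the only sector is the punctured disc. A sector is \textit{positive} if it lies in $M^+$ and \textit{negative} if it lies in $M^-$. Adjacent sectors have opposite signs.

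\begin{defn}
The \textit{initial vector} of a curve $\gamma$ starting at $p$ is
\[
\Psi_\gamma=\lim_{t\to0^+}\frac{\psi(\dot\gamma(t))}{|\psi(\dot\gamma(t))|}\in\E_p,
\]
whenever the limit exists.
\end{defn}

Call a $C^1$-regular curve $\gamma$ starting at $p$ \textit{tame} if it is a singular branch or if $\dot\gamma(0)$ is not null. In the first case $0\ne\psi(\dot\gamma)=\dot v\psi_v$ for $t>0$, and in the second the same holds at $t=0$. In both cases $\dot v$ and $v$ have one and the same non-zero sign for all small $t>0$, and
\begin{equation}\label{EqTame}
\Psi_\gamma=\sgn(v|_\gamma)\,\frac{\psi_v(p)}{|\psi_v(p)|}.
\end{equation}
Call a peak on $\partial M$ \textit{exceptional} if its null direction is tangent to $\partial M$. Such a peak is degenerate, because the null direction at a non-degenerate peak is tangent to $\Sigma$.

\begin{prop}\label{PropBranch}
Let $\gamma$ be a branch at $p$, other than a boundary branch at an exceptional peak. Then $\Psi_\gamma$ exists and $\kg\,d\tau$ extends continuously to $t=0$. If $p\in\partial M$ is an $A_2$-point whose null direction is tangent to $\partial M$, then the two boundary branches have the same initial vector.
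\end{prop}
\begin{proof}
It suffices to write $\psi(\dot\gamma)=h\zeta$, where $h>0$ for $t>0$, and $\zeta$ is $C^1$ and non-zero for $t\geq0$. Then $\Psi_\gamma=\zeta(0)/|\zeta(0)|$ and $\kg\,d\tau=|\zeta|^{-2}\mu(\zeta,D_t\zeta)\,dt$. For a singular branch take $\zeta=\pm\psi_v$. For a tame boundary branch take $h=1$.

In the remaining case $p$ is an $A_2$-point and $\partial M$ has a regular parameterization $c$ with $c(0)=p$ and $\dot c(0)=\partial_u$. Then $\psi(\dot c(t))=t\zeta(t)$ with $\zeta$ smooth. By transversality, $t\mu(\zeta,\psi_v)=\dot u\,\lambda(c(t))$ has a simple zero at $t=0$, so $\zeta(0)\ne0$. The velocities of the branches $c(t)$ and $c(-t)$ are mapped to $t\zeta(t)$ and $t\zeta(-t)$. This also proves the last assertion.
\end{proof}

\begin{defn}\label{DefAngle}
Cut a singular sector at $p$ by tame curves into pieces of opening less than $\pi$. (A sector at a boundary point already has opening less than $\pi$ and is not cut.) The \textit{interior angle} of the sector is the sum, over the pieces, of $\arccos\langle\Psi_{\gamma},\Psi_{\gamma'}\rangle$, where $\gamma,\gamma'$ are the sides of the piece. We write $\alpha_+(p)$ and $\alpha_-(p)$ for the total interior angle of the positive and of the negative sectors. The vertex $p$ is \textit{positive}, \textit{null} or \textit{negative} according to the sign of $\alpha_+(p)-\alpha_-(p)$.
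\end{defn}

\begin{prop}\label{PropAngles}
Let $p$ be a vertex.
\begin{enumerate}[(i)]
\item If $p\in P$, then $\alpha_+(p)+\alpha_-(p)=2\pi$ and $\alpha_+(p)-\alpha_-(p)\in\{-2\pi,0,2\pi\}$.
\item If $p\in\partial M$ is not an exceptional peak, then
\begin{equation}\label{EqDichotomy}
\{\alpha_+(p),\alpha_-(p)\}=\{0,\pi\}\qquad\text{or}\qquad\alpha_+(p)=\alpha_-(p).
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that all branches at $p$ are tame. The sides of a piece in Definition \ref{DefAngle} meet the $u$-axis only at $p$, and the piece contains at most one half of this axis. By \eqref{EqTame} it contributes $\pi$ if it contains one, and $0$ otherwise. So $\alpha_\pm(p)$ is $\pi$ times the number of halves of the $u$-axis that lie in $M^\pm$ near $p$. Both halves lie in $M$ if $p\in P$, and exactly one does if $p\in\partial M$.

Otherwise $p$ is an $A_2$-point whose null direction is tangent to $\partial M$. It has one sector of each sign, and their angles are equal by Proposition \ref{PropBranch}.
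\end{proof}

Let $P^+$ and $P^-$ be the sets of positive and negative points of $P$. Let $(\Sigma\cap\partial M)^+$, $(\Sigma\cap\partial M)^-$ and $\mathrm{null}(\Sigma\cap\partial M)$ be the sets of positive, negative and null points of $\Sigma\cap\partial M$. Let $P_{\partial M^\pm}$ be the set of peaks on $\partial M$ both of whose boundary branches run in $M^\pm$. We write $\chi$ for the usual Euler characteristic and $\chi_c$ for the additive (compactly supported) one, which is the alternating count of open cells.

\begin{thm}[The Gauss-Bonnet type formulas]\label{ThmMain}
Let $\E$ be a coherent tangent bundle over a compact oriented surface $M$. Suppose that $\Sigma$ admits at most peaks and is transversal to $\partial M$. If there are exceptional peaks, suppose that $\alpha_\pm$ are defined at them, and read the integrals along $\partial M$ as improper there. Then all integrals below converge, and
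\begin{align}
\label{GBplus}
2\pi\chi(M)&=\int_MK\,dA+2\int_\Sigma\kappa_s\,d\tau+\int_{\partial M\cap M^+}\kg\,d\tau-\int_{\partial M\cap M^-}\kg\,d\tau\\
\nonumber&\quad-\sum_{p\in\Sigma\cap\partial M}\big(\alpha_+(p)+\alpha_-(p)-\pi\big),
\end{align}
\begin{align}
\label{GBminus}
\int_MK\,d\hat A&+\int_{\partial M}\kg\,d\tau=2\pi\big(\chi_c(M^+)-\chi_c(M^-)\big)+2\pi\big(\#P^+-\#P^-\big)\\
\nonumber&+\sum_{p\in\Sigma\cap\partial M}\big(\alpha_+(p)-\alpha_-(p)\big)+\pi\big(\#P_{\partial M^+}-\#P_{\partial M^-}\big).
\end{align}
In particular, if there are no exceptional peaks, or if all of them satisfy \eqref{EqDichotomy}, then
\begin{align}
\label{DZplus}
2\pi\chi(M)&=\int_MK\,dA+2\int_\Sigma\kappa_s\,d\tau+\int_{\partial M\cap M^+}\kg\,d\tau-\int_{\partial M\cap M^-}\kg\,d\tau\\
\nonumber&\quad-\sum_{p\in\mathrm{null}(\Sigma\cap\partial M)}\big(2\alpha_+(p)-\pi\big),
\end{align}
\begin{align}
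\label{DZminus}
\int_MK\,d\hat A&+\int_{\partial M}\kg\,d\tau=2\pi\big(\chi_c(M^+)-\chi_c(M^-)\big)+2\pi\big(\#P^+-\#P^-\big)\\
\nonumber&+\pi\big(\#(\Sigma\cap\partial M)^+-\#(\Sigma\cap\partial M)^-\big)+\pi\big(\#P_{\partial M^+}-\#P_{\partial M^-}\big).
\end{align}
\end{thm}

\begin{rem}\label{RemCompare}
Formulas \eqref{DZplus} and \eqref{DZminus} are Theorem 2.20 in \cite{DZ}. Two points of comparison arise, both only when $\partial M$ contains degenerate peaks.
\begin{enumerate}[(i)]
\item The symbol $\chi(M^\pm)$ in \cite{DZ} has to be read as $\chi_c(M^\pm)$. Its additivity is used in the proof of Lemma 3.9 there. With the usual Euler characteristic, the last term of \eqref{DZminus} changes sign (see \eqref{Count4} and Example \ref{ExDisc}).
\item Exceptional peaks are tacitly excluded in \cite{DZ}: Theorem 2.13 there would make them null, while Remark 2.16 there says that boundary peaks are not null. If they are admitted, \eqref{DZplus} and \eqref{DZminus} can fail (Example \ref{ExAnnulus}), whereas \eqref{GBplus} and \eqref{GBminus} hold whenever their terms are defined.
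\end{enumerate}
\end{rem}

\section{The proof of Theorem \ref{ThmMain}}\label{SectionProof}

Choose a smooth Riemannian metric $g$ on $M$ which equals $du^2+dv^2$ near every vertex. A tilde marks the quantities belonging to $g$. The classical Gauss-Bonnet theorem (see Section 4-5 in \cite{dC}) states that a compact surface with corners $N\subset M$, with exterior angles $\delta_j$, satisfies
\begin{equation}\label{EqClassical}
\int_N\tilde K\,d\tilde A+\int_{\partial N}\tilde\kappa\,d\tilde\tau+\sum_j\delta_j=2\pi\chi(N),
\end{equation}
where $\tilde\kappa$ is the geodesic curvature.

\begin{lem}\label{LemPolar}
Over a neighborhood $W$ of $M^+\cup\Sigma$ there is a smooth orientation preserving isometry $R:TM\to\E$ such that $H=R^{-1}\psi$ is symmetric and positive semi-definite at every point of $M^+\cup\Sigma$.
\end{lem}
\begin{proof}
Local unit sections identify the fibers of $TM$ and $\E$ with $\mathbb C$. Then
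\[
\psi(z)=az+b\bar z,\qquad\det\psi=|a|^2-|b|^2 .
\]
The map $z\mapsto az$ equals $\frac12(\psi-i\psi i)$, so it does not depend on the sections. On $M^+\cup\Sigma$ we have $|a|\ge|b|$ and $\psi\ne0$, hence $a\ne0$. Put $W=\{a\ne0\}$ and $R(z)=az/|a|$. Then $H(z)=|a|z+b'\bar z$ with $|b'|=|b|$. This map is symmetric, with eigenvalues $|a|\pm|b|$.
\end{proof}

Let $X$ be a tangent vector at a point of $M^+\cup\Sigma$ with $\psi(X)\ne0$. Then $g(HX,X)>0$. So the oriented angle from $X$ to $HX$ is a smooth real function $\theta(X)$, and
\begin{equation}\label{EqTheta}
\frac{\psi(X)}{|\psi(X)|}=e^{i\theta(X)}\frac{RX}{|RX|},\qquad|\theta(X)|<\frac\pi2,\qquad\theta(-X)=\theta(X).
\end{equation}
Along a curve $\gamma$ we abbreviate $\theta(\dot\gamma)$ to $\theta$.

\begin{lem}\label{LemCompare}
There is a smooth $1$-form $\beta$ on $W$ such that
\begin{equation}\label{EqCompare}
K\,d\hat A=\tilde K\,d\tilde A+d\beta,\qquad\kg\,d\tau=\tilde\kappa\,d\tilde\tau+d\theta-\beta.
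\end{equation}
The second equality holds along every smooth curve $\gamma$ in $M^+\cup\Sigma$ with $\psi(\dot\gamma)\ne0$.
\end{lem}
\begin{proof}
Let $E$ be a local $g$-unit vector field, $\tilde\omega$ its Levi-Civita connection form, and $\omega$ the connection form of $RE$. Rotating $E$ changes $\omega$ and $\tilde\omega$ by the same form, so $\beta=\omega-\tilde\omega$ is defined on all of $W$. Its differential gives the first equality. If $\dot\gamma$ makes the angle $\vartheta$ with $E$, then $\psi(\dot\gamma)$ makes the angle $\vartheta+\theta$ with $RE$. By \eqref{EqKg}, $\tilde\kappa\,d\tilde\tau=d\vartheta-\tilde\omega$ and $\kg\,d\tau=d\vartheta+d\theta-\omega$.
\end{proof}

Consider a positive sector \eqref{EqSector}, and let $\gamma_j$ be its side $\phi=\phi_j(r)$ for $j=0,1$. Since $\Psi_{\gamma_j}$ exists, \eqref{EqTheta} shows that $\theta(\dot\gamma_j(t))$ has a limit $\theta_j\in[-\frac\pi2,\frac\pi2]$ as $t\to0^+$. Put
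\[
\Phi_j=\phi_j(0)+\theta_j,\qquad\text{so that}\qquad\Psi_{\gamma_j}=e^{i\Phi_j}R(\partial_u).
\]

\begin{lem}\label{LemAngle}
The interior angle of the sector equals $\Phi_1-\Phi_0$.
\end{lem}
\begin{proof}
Both quantities add up over the pieces in Definition \ref{DefAngle}, so we may assume that the opening is less than $\pi$. As $\langle\Psi_{\gamma_0},\Psi_{\gamma_1}\rangle=\cos(\Phi_1-\Phi_0)$, we only have to show that $0\le\Phi_1-\Phi_0\le\pi$.

Let $I_k=(k\pi,(k+1)\pi)$. At singular points near the vertex, $H$ is a positive multiple of the orthogonal projection onto $\partial_v$. So if a vector $X$ at such a point has an argument $\vartheta\in I_k$, then $\vartheta+\theta(X)=(k+\frac12)\pi$.

If $\gamma_j$ is tame, then $\phi_j(t)$ stays in one interval $I_{k_j}$ for small $t>0$. Since $\dot v$ and $v$ have the same sign, $\dot\gamma_j(t)$ has an argument in the same interval, and this argument tends to $\phi_j(0)$. Apply the previous paragraph to $\dot\gamma_j(0)$ if this vector is not null. Otherwise $\gamma_j$ is singular, and we apply it to $\dot\gamma_j(t)$ and let $t\to0^+$. In both cases
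\[
\Phi_j=\left(k_j+\tfrac12\right)\pi .
\]

If both sides are tame, then $0<\phi_1(t)-\phi_0(t)<\pi$ gives $k_1-k_0\in\{0,1\}$, as required. Otherwise one side is a boundary branch tangent to the $u$-axis, and the other is a singular branch transversal to it. If $\gamma_0$ is the boundary branch, then $\phi_0(0)=k_1\pi$ and $\Phi_1-\Phi_0=\frac\pi2-\theta_0$. If $\gamma_1$ is, then $\phi_1(0)=(k_0+1)\pi$ and $\Phi_1-\Phi_0=\frac\pi2+\theta_1$. Both numbers lie in $[0,\pi]$.
\end{proof}

Let $m_+(p)$ and $m_-(p)$ be the numbers of positive and negative sectors at a vertex $p$, except that $m_\pm(p)=0$ at an isolated peak. Put
\[
S_\pm=\int_{M^\pm}K\,dA+\int_\Sigma\kappa_s\,d\tau\pm\int_{\partial M\cap M^\pm}\kg\,d\tau .
\]

\begin{prop}\label{PropHalf}
These integrals converge, and
\begin{equation}\label{EqHalf}
S_\pm=2\pi\chi(M^\pm)+\sum_{p\in V}\big(\alpha_\pm(p)-\pi m_\pm(p)\big).
\end{equation}
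\end{prop}
\begin{proof}
Reversing the orientation of $\E$ exchanges $M^+$ and $M^-$, changes the sign of $\kg$, and preserves $K\,dA$, $\kappa_s$ and the interior angles. So it suffices to treat $S_+$. The area integral converges because $K\,d\hat A$ is smooth on $M$, and the integral over $\Sigma$ converges by Proposition \ref{PropBranch}. The boundary integral converges by \eqref{EqCompare}, since $\theta$ has a limit along each side of a positive sector.

Remove from $M^+\cup\Sigma$ the discs $r<\eps$ around all vertices. For small $\eps$ this leaves a compact surface with corners $N_\eps$. It is a deformation retract of the surface $(M^+\cup\Sigma)\setminus V$, which differs from $M^+$ only in boundary points. Thus $\chi(N_\eps)=\chi(M^+)$.

The boundary of $N_\eps$ consists of a part $\Gamma_\eps\subset\Sigma\cup\partial M$ and a part $C_\eps$ on the circles $r=\eps$. It has $M^+$ on its left, so $\kg=\kappa_s$ on $\Gamma_\eps\cap\Sigma$. By \eqref{EqCompare}, Stokes' theorem and \eqref{EqClassical},
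\begin{align*}
\int_{N_\eps}K\,dA+\int_{\Gamma_\eps}\kg\,d\tau
&=\int_{N_\eps}\tilde K\,d\tilde A+\int_{\Gamma_\eps}\tilde\kappa\,d\tilde\tau+\int_{\Gamma_\eps}d\theta+\int_{C_\eps}\beta\\
&=2\pi\chi(M^+)+\bigg[-\int_{C_\eps}\tilde\kappa\,d\tilde\tau+\int_{\Gamma_\eps}d\theta-\sum_j\delta_j\bigg]+\int_{C_\eps}\beta .
\end{align*}
Let $\eps\to0$. The left-hand side tends to $S_+$. The last integral tends to $0$, since $\beta$ is smooth at the vertices. The integral of $d\theta$ is the signed sum of the values of $\theta$ at the endpoints of $\Gamma_\eps$, so the bracket is a sum over the positive sectors.

In a sector \eqref{EqSector}, the curve $\partial N_\eps$ comes in along $\gamma_1$, follows the Euclidean circle clockwise, and leaves along $\gamma_0$. Its two exterior angles tend to $\frac\pi2$. The contribution of the sector therefore tends to
\[
\big(\phi_1(0)-\phi_0(0)\big)+(\theta_1-\theta_0)-\pi .
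\]
By Lemma \ref{LemAngle} this is the interior angle minus $\pi$. A positive sector at an isolated peak has a full circle and no corners. It contributes $2\pi$, which is its interior angle by Proposition \ref{PropAngles}.
\end{proof}

It remains to add and subtract the two formulas \eqref{EqHalf}. The set $\Sigma\setminus V$ consists of circles and of $n$ open arcs, for some $n\ge0$. Put $q=\#P_{\partial M^+}-\#P_{\partial M^-}$.

\begin{lem}\label{LemCount}
We have
\begin{align}
\label{Count1}\sum_{p\in V}\big(m_+(p)+m_-(p)\big)&=2n+\#(\Sigma\cap\partial M),\\
\label{Count2}\sum_{p\in V}\big(m_+(p)-m_-(p)\big)&=q,\\
\label{Count3}\chi(M^+)+\chi(M^-)&=\chi(M)-\#P+n,\\
\label{Count4}\chi(M^+)-\chi(M^-)&=\chi_c(M^+)-\chi_c(M^-)+q.
\end{align}
\end{lem}
\begin{proof}
There are $2n$ singular branches in all. At a vertex with $l$ of them, $m_++m_-$ equals $l$ in the interior and $l+1$ on the boundary. This gives \eqref{Count1}. The signs of the sectors alternate, so $m_+-m_-$ equals $\pm1$ on $P_{\partial M^\pm}$ and $0$ at the other vertices. This gives \eqref{Count2}.

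For each of the surfaces $M$, $M^+$ and $M^-$, the number $\chi$ equals $\chi_c$ of the interior. Also $\chi_c$ is $-1$ for an open arc and $0$ for a circle. The interior of $M$ is the disjoint union of the interiors of $M^\pm$, the set $P$ and the set $\Sigma\setminus V$, which gives \eqref{Count3}. Likewise $\chi_c(M^\pm)=\chi(M^\pm)-n_\pm$, where $n_\pm$ is the number of open arcs among the components of $\partial M\cap M^\pm$. Counting the ends of these arcs gives $2n_+-2n_-=2q$, and \eqref{Count4} follows.
\end{proof}

By \eqref{EqHalf}, \eqref{Count1}, \eqref{Count3} and Proposition \ref{PropAngles}(i),
\[
S_++S_-=2\pi\chi(M)+\sum_{p\in\Sigma\cap\partial M}\big(\alpha_+(p)+\alpha_-(p)-\pi\big),
\]
which is \eqref{GBplus}. By \eqref{EqHalf}, \eqref{Count2} and \eqref{Count4},
\[
S_+-S_-=2\pi\big(\chi_c(M^+)-\chi_c(M^-)\big)+\sum_{p\in V}\big(\alpha_+(p)-\alpha_-(p)\big)+\pi q .
\]
The points of $P$ contribute $2\pi(\#P^+-\#P^-)$ to the last sum by Proposition \ref{PropAngles}(i), and we obtain \eqref{GBminus}.

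Under the last assumption of the theorem, \eqref{EqDichotomy} holds at every point of $\Sigma\cap\partial M$ by Proposition \ref{PropAngles}(ii). A null point then contributes $2\alpha_+(p)-\pi$ to the sum in \eqref{GBplus} and $0$ to the sum in \eqref{GBminus}. A point of $(\Sigma\cap\partial M)^\pm$ contributes $0$ and $\pm\pi$, respectively. This gives \eqref{DZplus} and \eqref{DZminus}, and Theorem \ref{ThmMain} is proved.\qed

\section{Applications of the Gauss-Bonnet formulas to a map of the plane}\label{SectionMaps}

The following examples justify Remark \ref{RemCompare}. Let $f(u,v)=(u^3-3uv^2,v)$, let $\E$ be the trivial flat bundle over a compact domain $M\subset\mathbb R^2$, and let $\psi=df$. Then $K=0$ and $\lambda=3(u^2-v^2)$. The singular set is given by $v=\pm u$, the null direction is $\partial_u$, and the origin is the only peak.

\begin{exa}\label{ExDisc}
Let $M$ be the disc $(u-1)^2+v^2\le1$. Along its boundary $c(t)=(1+\cos t,\sin t)$ we have
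\[
df(\dot c)=\cos t\cdot\big(-12(1+\cos t)\sin t,\ 1\big).
\]
The second factor stays in the upper half-plane, so the left-hand side of \eqref{DZminus} is $0$. The vertices are the null $A_2$-points $(1,\pm1)$ and the origin. The origin is not exceptional, is positive, and belongs to $P_{\partial M^-}$. Since $\chi_c(M^\pm)=0$, the right-hand side is $\pi-\pi=0$. With $\chi(M^+)=1$ and $\chi(M^-)=2$ in place of $\chi_c(M^\pm)$ it would be $-2\pi$.
\end{exa}

\begin{exa}\label{ExAnnulus}
Let $M$ be the annulus given by $u^2+v^2\le9$ and $u^2+(v+1)^2\ge1$. Every singular curve is transversal to $\partial M$. The vertices are six $A_2$-points and the origin, which is an exceptional peak. At the origin both singular branches have the initial vector $(0,1)$, and both boundary branches have the initial vector $(0,-1)$. Hence $\alpha_+=2\pi$ and $\alpha_-=0$ there. The origin contributes $\pi$ to the sum in \eqref{GBplus} and $2\pi$ to the sum in \eqref{GBminus}, whereas the corresponding terms of \eqref{DZplus} and \eqref{DZminus} assign it $0$ and $\pi$. So each of \eqref{DZplus} and \eqref{DZminus} is off by $\pi$, and the condition on exceptional peaks in the last part of Theorem \ref{ThmMain} cannot be dropped.
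\end{exa}

\end{document}
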